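\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
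\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\MFE}{\operatorname{MFE}}
\newcommand{\nat}{X^{\natural}}

\title{Mean-field games with rough common noise:\\ controlled volatility, Markovian equilibria\\ and the regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that mean-field games driven by an $\alpha$-H\"older rough common noise, $\alpha\in(1/3,1/2]$, have an equilibrium in Markovian feedback form. The idiosyncratic volatility may be controlled and degenerate. The action set, the drift, the volatility and the costs may be unbounded, and the rough vector field may depend on the population law. The set of equilibria is compact and upper hemicontinuous in the rough path. The rough vector field is required to be of class $C^\gamma$ in the state for some $\gamma>1/\alpha$, and this threshold is sharp: for each $\gamma<1/\alpha$ we construct a game with no equilibrium. These results extend the existence theorem of Bayraktar, He, Yu and Yuan, which treats bounded data and drift control, and they correct its regularity hypothesis.
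\end{abstract}

\section{Introduction}

This paper concerns the existence of equilibria in a mean-field game (MFG) whose common noise is a fixed rough path. Facing a flow of probability measures $\mu=(\mu_t)_{t\in[0,T]}$, a representative agent chooses a control $u$ and steers the rough stochastic differential equation (RSDE)
\begin{equation}\label{eq:state}
dX_t=b(t,X_t,\mu_t,u_t)\,dt+\sigma(t,X_t,\mu_t,u_t)\,dW_t+\sigma^0(t,X_t,\mu_t)\,d\bB_t
\end{equation}
so as to minimize
\[
\E\Big[\int_0^T f(t,X_t,\mu_t,u_t)\,dt+g(X_T,\mu_T)\Big].
\]
The Brownian motion $W$ is private to the agent. The deterministic rough path $\bB$ acts on everybody and is known at time zero. A pathwise mean-field equilibrium (MFE) consists of a flow $\mu$ and an optimal control whose state has law $\mu_t$ at each time $t$.

MFGs go back to \citet{LL} and \citet{HMC}. In the absence of common noise, \citet{Lacker} used relaxed controls to obtain Markovian equilibria with controlled, degenerate volatility and unbounded data. For Brownian common noise, \citet{CDL} constructed weak equilibria, in which the flow need not be a function of the noise. Freezing the common noise as a rough path makes the flow deterministic again. This became practicable with the RSDE theory of \citet{FHL} and its McKean--Vlasov extension \citep{FHLmkv}.

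We know of two existence results for the resulting game. \citet{FGHT} solve the linear-quadratic case. \citet[Theorem 3.10]{BHYY} treat nonlinear coefficients by a fixed-point argument on a compact set of flows. They assume that the action set is compact, that all data are bounded, that $b$ and $\sigma$ are Lipschitz in the measure, and that only the drift is controlled. Their equilibrium is a relaxed control with no feedback structure, and in their Section 4.2 they ask how the formulation extends to a controlled $\sigma$. We remove all of these restrictions.

\begin{theorem*}[Theorems \ref{thm:main}, \ref{thm:markov} and \ref{thm:sharp}]
Let $\alpha\in(1/3,1/2]$ and let Assumption \ref{ass:main} hold, so that in particular $\sigma^0$ is $C^\gamma$ in $x$ for some $\gamma>1/\alpha$. For every $\alpha$-H\"older rough path $\bB$ the game has a Markovian pathwise MFE, which can be taken strict under the usual convexity condition. The set of equilibria is compact and upper hemicontinuous in $\bB$. If $2<\gamma<1/\alpha$, there is a game with bounded Lipschitz $b,\sigma,f,g$ and with $\sigma^0=\sigma^0(x)\in C_b^\gamma$ that has no pathwise MFE.
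\end{theorem*}

The last statement bears on the hypotheses of \citet{BHYY}. Their Assumption 1 asks only for $\gamma\in(1,2]$, whereas the uniqueness theorem of \citet{FHL} used in their proof needs $\gamma>1/\alpha$. Our example satisfies their assumption, so their theorem does not hold as stated and has to be read with a more regular $\sigma^0$. In that form it is recovered in Appendix \ref{app:compare}.

Three difficulties have to be overcome. First, the essential-supremum norms of \citet{FHL}, on which \citet{BHYY} rely, are infinite for unbounded controls. \citet{Huber} constructs weak solutions for unbounded coefficients, but under a decay condition on the curvature of the rough field, which we do not assume. We regard the It\^o part $Z$ of \eqref{eq:state} as an additive driver and solve for $X$ path by path, using the Euler estimates of \citet{Davie}. Joint lifts of a martingale and a rough path are due to \citet{DOR} and \citet{FZK}, and the reduction of an RSDE to an equation with additive noise is the method of \citet{DFP}. What we need from it is a bound that is \emph{linear} in the drift and in the bracket of $Z$.

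Second, the rough field depends on the flow, so the estimate for $X$ involves the regularity of its own law. We measure this regularity by a clock $w$. For a self-consistent flow we show that $w$ can always be replaced by $w/2+C\ell$, where $\ell$ depends only on moments. Iteration eliminates $w$ and leaves a linear bound, which the coercivity of the cost then closes. No invariant set of rough flows is needed: we take equilibria of classical games from \citet{Lacker} and pass to the limit.

Finally, the state is not a semimartingale, so the mimicking theorem of \citet{BS}, which gives Markovian equilibria in the classical case, does not apply. We adapt the concatenation argument behind that theorem, using the fact that our notion of solution is local in time.

In summary, the contributions are the following.
\begin{enumerate}
\item Existence of a pathwise MFE with controlled and degenerate volatility, a closed action set, unbounded data that are merely continuous in the measure, and an arbitrary rough path.
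\item Stability of the set of equilibria with respect to the rough path.
\item A mimicking result for controlled RSDEs, and hence Markovian equilibria.
\item Non-existence for every $\gamma<1/\alpha$.
\end{enumerate}
We keep $\sigma^0$ bounded and the state costs of lower order than the control cost, so the model of \citet{FGHT} is not covered. We also leave the endpoint $\gamma=1/\alpha$ open.

Section \ref{sec:problem} sets up the game and solves the state equation. Section \ref{sec:existence} proves existence and stability, Section \ref{sec:markov} constructs Markovian equilibria, and Section \ref{sec:sharp} gives the counterexample. Appendix \ref{app:euler} contains the deterministic estimates, and Appendix \ref{app:compare} relates our formulation to that of \citet{BHYY}.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item We write $\delta Y_{s,t}=Y_t-Y_s$, $\delta A_{s,r,t}=A_{s,t}-A_{s,r}-A_{r,t}$ and $Y_t^*=\sup_{s\le t}|Y_s|$. Matrices carry the Frobenius norm. The intervals of a partition $\pi$ are its \emph{cells}, and $|\pi|$ is its mesh. Repeated coordinate indices are summed.
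\item $\|\cdot\|_n$ is the norm of $L^n(\mP)$, and $|\cdot|_\theta$ is the norm of $C_b^\theta(\R^d)$. The space $\cP_p=\cP_p(\R^d)$ carries the Wasserstein distance $\cW_p$, and $m_p(\nu)=(\int|x|^pd\nu)^{1/p}$. A \emph{flow} is an element of $C([0,T];\cP_p)$.
\item A \emph{control function} is a continuous superadditive map $\{s\le t\}\to[0,\infty)$ vanishing on the diagonal. A \emph{clock} is an additive control function.
\item A rough path is a pair $\bB=(B,\mB)$ over $\R^k$ with $B_0=0$, $\delta\mB^{ji}_{s,r,t}=\delta B^j_{s,r}\delta B^i_{r,t}$ and
\[
\|\bB\|_\alpha=\sup_{s<t}\frac{|\delta B_{s,t}|}{(t-s)^\alpha}+\sup_{s<t}\frac{|\mB_{s,t}|}{(t-s)^{2\alpha}}<\infty .
\]
Nothing is assumed about its bracket. We write $\bB^n\rightharpoonup\bB$ if $\sup_n\|\bB^n\|_\alpha<\infty$ and $(B^n,\mB^n)\to(B,\mB)$ uniformly. This is weaker than convergence in the rough path metric.
\item $\cX=C([0,T];\R^d)$. The space $\cQ$ consists of the measures $dt\,\Lambda_t(du)$ on $[0,T]\times U$ with finite $p$-th moment, and carries the $p$-Wasserstein topology. On $\Omega=\cX\times\cX\times\cQ$ the coordinates are $(X,Z,\Lambda)$. Their filtration $(\F_t)$ is augmented whenever a probability measure is fixed.
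\end{itemize}

\section{MFG with Rough Common Noise}\label{sec:problem}

\subsection{Problem formulation and assumptions}

Fix $\alpha\in(1/3,1/2]$, an initial law $\lambda$, and a non-empty closed subset $U$ of a Euclidean space. The coefficients $b$, $\sigma$, $\sigma^0$ take values in $\R^d$, $\R^{d\times l}$, $\R^{d\times k}$. The next assumption is in force everywhere except in Section \ref{sec:sharp}.

\begin{assumption}\label{ass:main}
There are $1\le p<q$, $\gamma\in(1/\alpha,3)$ and $L\ge1$ such that $\lambda\in\cP_q$ and the following hold.
\begin{enumerate}
\item The functions $b,\sigma,f$ are Borel and continuous in $(x,\nu,u)\in\R^d\times\cP_p\times U$, and $g$ is continuous.
\item The functions $b,\sigma$ are $L$-Lipschitz in $x$, and $|b|+|\sigma|^2\le L(1+|x|+m_p(\nu)+|u|)$.
\item With $V=L(1+|x|^p+m_p(\nu)^p)$, we have $|g|\le V$ and $L^{-1}|u|^q-V\le f\le L|u|^q+V$.
\item The function $\sigma^0$ has a Lions derivative: for $\xi,\xi'\in L^p$ and $\xi_\theta=\xi+\theta(\xi'-\xi)$,
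\[
\sigma^0(t,x,\cL(\xi'))-\sigma^0(t,x,\cL(\xi))=\int_0^1\E\big[\partial_\mu\sigma^0(t,x,\cL(\xi_\theta))(\xi_\theta)(\xi'-\xi)\big]d\theta .
\]
Moreover $|\sigma^0(t,\cdot,\nu)|_\gamma+|\partial_\mu\sigma^0(t,\cdot,\nu)(y)|_{\gamma-1}\le L$, and
\begin{multline*}
|\sigma^0(t,\cdot,\nu)-\sigma^0(s,\cdot,\nu')|_2+|\partial_\mu\sigma^0(t,\cdot,\nu)(y)-\partial_\mu\sigma^0(s,\cdot,\nu')(y')|_1\\
\le L\big(|t-s|+\cW_p(\nu,\nu')+|y-y'|\big).
\end{multline*}
\end{enumerate}
\end{assumption}

Items 1--3 are Assumption (A) of \citet{Lacker} with $p'=q$ and $p_\sigma=1$. They allow $q=2$, hence a quadratic control cost, and they allow $\sigma=0$. Item 4 is essentially the condition of \citet{BHYY} with one more derivative in $x$.

We fix $\beta\in(1/\gamma,\alpha)$, so that
\[
\gamma\beta>1,\qquad \beta<\tfrac12<1-\beta<2\beta .
\]
The letter $C$ denotes a constant that depends only on the data above, on $\beta$, and on an upper bound for $\|\bB\|_\alpha$.

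\subsection{Definitions and preliminaries}

To a flow $\mu$ we attach, for $1\le i,j\le k$, the vector fields
\begin{equation}\label{eq:fields}
\begin{gathered}
v_{i,t}(x)=\sigma_i^0(t,x,\mu_t),\qquad
v'_{ji,t}(x)=\int\partial_\mu\sigma_i^0(t,x,\mu_t)(y)\,v_{j,t}(y)\,\mu_t(dy),\\
F_{ji,t}=Dv_{i,t}\,v_{j,t}+v'_{ji,t}.
\end{gathered}
\end{equation}
By item 4, $|v_t|_\gamma+|v_t'|_{\gamma-1}+|F_t|_{\gamma-1}\le C$. Using an optimal coupling, we also see that
\begin{equation}\label{eq:lip}
(t,\mu_t)\mapsto(v_t,v_t',F_t)\in C_b^2\times C_b^1\times C_b^1\quad\text{is Lipschitz.}
\end{equation}

\begin{definition}
A flow $\mu$ is \emph{$\bB$-controlled}, with clock $w$, if for all $s<t$
\begin{equation}\label{eq:controlled}
|\delta v_{s,t}|_2+|\delta v'_{s,t}|_1\le w(s,t)^\beta,\qquad |\delta v_{s,t}-v_s'\,\delta B_{s,t}|_1\le w(s,t)^{2\beta}.
\end{equation}
\end{definition}

Here $(v'\delta B)_i=v'_{ji}\delta B^j$. If $\sigma^0$ does not depend on the measure, every flow is controlled. The field $v'$ is the one constructed in \citet[Lemma 2.4]{BHYY} when the Gubinelli derivative of the population's state is $\sigma^0$, as it is for a solution of \eqref{eq:state}. This choice corresponds to the consistency condition on the derivative in \citet{FGHT}.

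A \emph{driver} is a continuous pair $(Z,\Pi)$ with $Z_0=0$ and $\delta\Pi^i_{s,r,t}=\delta Z_{s,r}\,\delta B^i_{r,t}$. A continuous semimartingale $Z$ starting at $0$ is always regarded as the driver with
\begin{equation}\label{eq:Pi}
\Pi^i_{s,t}=\delta Z_{s,t}\,B^i_t-\int_s^tB^i_r\,dZ_r=\int_s^t\delta B^i_{r,t}\,dZ_r .
\end{equation}

\begin{definition}\label{def:solution}
Given $\bB$, $\mu$, a driver and a path $X$, set
\[
\nat_{s,t}=\delta X_{s,t}-\delta Z_{s,t}-v_{i,s}(X_s)\delta B^i_{s,t}-F_{ji,s}(X_s)\mB^{ji}_{s,t}-Dv_{i,s}(X_s)\Pi^i_{s,t},
\]
and define the \emph{defect} $D_\pi(X)=\sum_{[s,t]\in\pi}|\nat_{s,t}|$. A continuous path $X$ is a \emph{solution} of
\begin{equation}\label{eq:rde}
dX=dZ+v(X)\,d\bB
\end{equation}
if $D_\pi(X)\to0$ as $|\pi|\to0$.
\end{definition}

\begin{definition}[Relaxed control]\label{def:control}
Let $\mu$ be $\bB$-controlled. The set $R(\bB,\mu)$ consists of the probability measures $\mP$ on $\Omega$ such that:
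\begin{enumerate}
\item $X_0$ has law $\lambda$, $Z_0=0$, and $\cE(\mP):=(\E\int|u|^q\Lambda(dt,du))^{1/q}<\infty$;
\item $M_t=Z_t-\int_0^t\int_Ub(s,X_s,\mu_s,u)\Lambda_s(du)ds$ is a local martingale with
\[
\langle M\rangle_t=\int_0^t\int_U\sigma\sigma^\top(s,X_s,\mu_s,u)\Lambda_s(du)\,ds;
\]
\item $X$ almost surely solves \eqref{eq:rde}.
\end{enumerate}
\end{definition}

For $\Lambda_t=\delta_{u_t}$ this is the weak formulation of \eqref{eq:state}, with $Z=\int b\,dt+\int\sigma\,dW$. The cost is
\[
J(\mu,\mP)=\E\Big[\int f(t,X_t,\mu_t,u)\Lambda(dt,du)+g(X_T,\mu_T)\Big].
\]

\begin{definition}
A pair $(\mP,\mu)$ is a \emph{pathwise MFE}, written $(\mP,\mu)\in\MFE(\bB)$, if $\mu$ is $\bB$-controlled, $\mP$ minimizes $J(\mu,\cdot)$ over $R(\bB,\mu)$, and $\mu_t=\cL^\mP(X_t)$ for all $t$. It is \emph{Markovian} if $\Lambda_t=\hat\Lambda(t,X_t)$, $dt\otimes\mP$-a.e., for a Borel kernel $\hat\Lambda$. It is \emph{strict Markovian} if moreover $\hat\Lambda(t,x)=\delta_{\hat u(t,x)}$.
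\end{definition}

We use two standard facts about $\cQ$; see \citet[Appendix A]{Lacker}. The sets $\{\int|u|^qd\Lambda\le N\}$ are compact. Next, let $\phi(t,x,\nu,u)$ be Borel and continuous in $(x,\nu,u)$. Then the map
\begin{equation}\label{eq:stable}
(X,\mu,\Lambda)\mapsto\int\phi(t,X_t,\mu_t,u)\Lambda(dt,du)
\end{equation}
is continuous if $|\phi|\le C(V+|u|^p)$, and lower semicontinuous if $\phi\ge0$.

\subsection{Non-emptiness of \texorpdfstring{$R(\bB,\mu)$}{R(B,mu)}}

Consider a filtered probability space with a Brownian motion $W$ and an $\F_0$-measurable $\xi\in L^q$. We call progressive random fields $(\bar b,\Sigma)(t,x)$ \emph{regular} if they are $L'$-Lipschitz in $x$ and
\[
|\bar b|+|\Sigma|^2\le L'(|x|+k_t),\qquad \|k\|:=\Big(\E\int_0^Tk_t^q\,dt\Big)^{1/q}<\infty .
\]
Constants in this subsection may also depend on $L'$.

\begin{proposition}\label{prop:wp}
Let $\mu$ be $\bB$-controlled and let $(\bar b,\Sigma)$ be regular.
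\begin{enumerate}
\item[(i)] There is a unique continuous adapted $X$ with $X_0=\xi$ that solves \eqref{eq:rde} for
\[
Z=\int_0^\cdot\bar b(t,X_t)dt+\int_0^\cdot\Sigma(t,X_t)dW_t .
\]
\item[(ii)] Let $\bB^n\rightharpoonup\bB$ and $\mu^n\to\mu$, where $\mu^n$ is $\bB^n$-controlled with clock $w^n$ and $\sup_nw^n(0,T)<\infty$. Let $(\bar b^n,\Sigma^n)$ be regular with the same $L'$ and $k$, and suppose that, $dt\otimes\mP$-a.e., they converge to $(\bar b,\Sigma)$ for every $x$. Then the corresponding solutions satisfy $\sup_n\|(X^n)^*_T\|_q<\infty$, and $X^n\to X$ uniformly in probability.
\end{enumerate}
\end{proposition}

The proof requires three lemmas. A driver is \emph{dominated} by a pair of control functions $(\fa,\fm)$ if
\[
|\delta Z_{s,t}|+(t-s)^{-\beta}|\Pi_{s,t}|\le\fa(s,t)+\fm(s,t)^\beta\qquad\text{for all }s<t.
\]
Given also a clock $w$ for $\mu$, we put
\[
\omega(s,t)=t-s+w(s,t)+\fa(s,t)+\fm(s,t).
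\]
The arguments $(s,t)$ are omitted when they are clear. For a path $X$ we set
\[
I=X-X_0-Z,\qquad Q_{s,t}=\delta I_{s,t}-v_s(X_s)\delta B_{s,t}.
\]
The first lemma is deterministic and is proved in Appendix \ref{app:euler}.

\begin{lemma}\label{lem:path}
Let $\mu$ be $\bB$-controlled with clock $w$, and let $(Z,\Pi)$ be dominated by $(\fa,\fm)$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:rde} has a unique solution from each initial point. It is a non-anticipative measurable function of $(X_0,Z,\Pi)$, and
\begin{gather}
|\delta I_{s,t}|\le C(t-s)^\beta(1+\omega)^{1-\beta},\qquad |Q_{s,t}|\le C(t-s)^\beta(\omega^\beta+\omega^{1-\beta}),\label{eq:IQ}\\
|\nat_{s,t}|\le C(t-s)^\beta(\omega^{2\beta}+\omega),\qquad D_\pi(X)\le C|\pi|^{3\beta-1}(1+\omega(0,T)).\label{eq:defect}
\end{gather}
\item[(ii)] Let $(\bar Z,\bar\Pi)$ also be dominated by $(\fa,\fm)$, and let the difference of the two drivers be dominated by $(\fa^\Delta,\fm^\Delta)$. Let $X,\bar X$ be any paths with $X_0=\bar X_0$, and let $\pi$ be a partition of $[0,t]$. If $D$ is the sum of their defects on $\pi$, each taken for its own driver, then
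\[
\max_{s\in\pi}|X_s-\bar X_s|\le Ce^{C(\omega(0,t)+D)}\big(\fa^\Delta(0,t)+\fm^\Delta(0,t)^\beta+D\big).
\]
\end{enumerate}
\end{lemma}

The next lemma is a simple variant of the estimates of \citet{FZK}. We derive it from the inequality of \citet{Lepingle}: for a continuous local martingale $N$, $\theta>2$ and $n\ge1$, the $\theta$-variation of $N$ on $[0,T]$ has $L^n$-norm at most $C_{n,\theta}\|(\Tr\langle N\rangle_T)^{1/2}\|_n$.

\begin{lemma}\label{lem:mart}
A continuous semimartingale $Z=A+M$ is dominated by adapted control functions $(\fa,\fm)$, where $\fa(s,t)=C\int_s^t|dA|$ and, for every stopping time $\tau$ and every $n\ge1$,
\[
\|\fm(s\wedge\tau,t\wedge\tau)^\beta\|_n\le C_n\big\|(\Tr\delta\langle M\rangle_{s\wedge\tau,t\wedge\tau})^{1/2}\big\|_n .
\]
\end{lemma}

\begin{proof}
The contribution of $A$ is clear from \eqref{eq:Pi}. Write $B=\sum_{j\ge0}B^{(j)}$, where the partial sums are the piecewise linear interpolations of $B$ on the dyadic partitions. Then $|B^{(j)}|\le C2^{-j\alpha}$ and $|\dot B^{(j)}|\le C2^{j(1-\alpha)}$. With $N^{(j)}=\int dM\otimes B^{(j)}$, the contribution of $M$ to $\Pi$ is the sum of
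\[
\Pi^{(j)}_{s,t}=\delta M_{s,t}\otimes B^{(j)}_t-\delta N^{(j)}_{s,t}=\int_s^t\delta M_{s,r}\otimes\dot B^{(j)}_r\,dr .
\]
Let $[Y]_{s,t}$ be the $1/\beta$-variation norm of $Y$ on $[s,t]$, and set
\[
\fm_0(s,t)=[M]_{s,t}^{1/\beta}+\sum_j2^j[N^{(j)}]_{s,t}^{1/\beta}.
\]
We have $\fm_0^\beta\le[M]+\sum_j2^{j\beta}[N^{(j)}]$ and $\Tr\delta\langle N^{(j)}\rangle\le C4^{-j\alpha}\Tr\delta\langle M\rangle$. Since $\beta<\alpha$, L\'epingle's inequality gives the moment bound for $\fm_0$. By localization the series converges almost surely, so $\fm_0$ is a control function. The two expressions for $\Pi^{(j)}$ give
\[
|\Pi^{(j)}_{s,t}|\le C\,\fm_0^\beta\min\{2^{-j\beta},2^{j(1-\beta)}(t-s)\}.
\]
The sum over $j$ is at most $C(t-s)^\beta\fm_0^\beta$, and we take $\fm=C\fm_0$.
\end{proof}

If $A$ and $\langle M\rangle$ are absolutely continuous, we call $h=|\dot A|+\frac{d}{dt}\Tr\langle M\rangle$ the \emph{rate} of $Z$ and put $H_{s,t}=\int_s^th_r\,dr$. Lemma \ref{lem:mart} gives
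\begin{equation}\label{eq:am}
\|\fa(s,t)\|_q+\|\fm(s,t)^\beta\|_{2q}^2\le C\|H_{s,t}\|_q,
\end{equation}
and the same bound holds after stopping.

\begin{lemma}\label{lem:moment}
Let $X$ solve \eqref{eq:rde} for a semimartingale $Z$ whose rate satisfies $h_t\le L'(X_t^*+k_t)$. Then
\[
\|X_T^*\|_q+\Big(\E\int_0^Th_t^q\,dt\Big)^{1/q}\le C\big(1+\|X_0\|_q+w(0,T)+\|k\|\big).
\]
If $\|\bB\|_\alpha$ and the right-hand side are bounded over a family of such equations, then $\omega(0,T)$ is bounded in probability and the laws of $(X,Z)$ are tight.
\end{lemma}

\begin{proof}
Since $1-\beta<2\beta$, \eqref{eq:IQ} gives
\[
X_t^*\le|X_0|+C\big(1+w(0,T)+\fa(0,t)+\fm(0,t)^{2\beta}\big).
\]
Let $\tau=\inf\{t:|X_t|\ge N\}$. By \eqref{eq:am},
\[
\|X^*_{t\wedge\tau}\|_q\le\|X_0\|_q+C\Big(1+w(0,T)+\|k\|+\int_0^t\|X^*_{s\wedge\tau}\|_q\,ds\Big).
\]
Gronwall's lemma and $N\to\infty$ give the bound. With \eqref{eq:am}, it also bounds $\omega(0,T)$ in probability. The $\beta$-H\"older norm of $I$ is then bounded in probability by \eqref{eq:IQ}. Finally, $H_{s,t}\le(t-s)^{1-1/q}(\int_0^Th^q)^{1/q}$, so $A$ and $\langle M\rangle$ are tight. Hence so is $M$ \citep[Theorem VI.4.13]{JS}.
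\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
For $dZ=b^Zdt+\Sigma^ZdW$, let $\Gamma(Z)$ be the solution of \eqref{eq:rde} for $(\bB,\mu)$ that starts at $\xi$. Define the residual
\[
\rho_t(Z)=\int_0^t|b_s^Z-\bar b(s,\Gamma(Z)_s)|\,ds+\Big(\int_0^t|\Sigma_s^Z-\Sigma(s,\Gamma(Z)_s)|^2ds\Big)^{1/2}.
\]

\emph{A comparison principle.} Suppose that the control functions of $Z^n$ and $\bar Z^n$ are bounded in probability, and that $\rho^n=\rho(Z^n)+\rho(\bar Z^n)$ satisfies $\rho_T^n\to0$ in probability. We claim that $\Gamma(Z^n)-\Gamma(\bar Z^n)\to0$ uniformly in probability. Form $\omega^n$ with the sums of the control functions of the two drivers. Let $\tau$ be the first time at which $\omega^n(0,t)\ge N$ or $\rho^n_t\ge\eta$. The function
\[
\varphi(t)=\E\sup_{s\le t\wedge\tau}|\Gamma(Z^n)_s-\Gamma(\bar Z^n)_s|^2
\]
is bounded, by \eqref{eq:IQ}. Apply Lemma \ref{lem:path}(ii) with $|\pi|\to0$, then Lemma \ref{lem:mart} to $Z^n-\bar Z^n$, and then the Lipschitz property of $(\bar b,\Sigma)$. This gives
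\[
\varphi(t)\le C_N\Big(\eta^2+\int_0^t\varphi(s)\,ds\Big),
\]
so $\varphi(T)\le C'_N\eta^2$. The claim follows on letting $n\to\infty$, $\eta\to0$ and $N\to\infty$, in this order.

\emph{Proof of (i).} Uniqueness is the claim for constant sequences. For existence, define $X^n=\Gamma(Z^n)$ successively on intervals of length $1/n$ by
\[
dZ^n_t=\bar b(t,X^n_{(t-1/n)^+})\,dt+\Sigma(t,X^n_{(t-1/n)^+})\,dW_t .
\]
By Lemma \ref{lem:moment} the $X^n$ are tight, so $\rho_T(Z^n)\to0$ in probability. By the claim, $X^n$ is Cauchy in probability and has a limit $X$. Let $Z$ be built from $X$ as in the statement. The drift and the volatility of $Z^n-Z$ tend to zero uniformly in probability. Lemmas \ref{lem:mart} and \ref{lem:path}(ii) then give $\Gamma(Z^n)\to\Gamma(Z)$, that is, $X=\Gamma(Z)$.

\emph{Proof of (ii).} The moment bound is Lemma \ref{lem:moment}. Let $Z^n$ be the driver of $X^n$, and let $Y^n=\Gamma(Z^n)$. Fix $\pi$. The defect of $X^n$ for $(\bB,\mu)$ differs from its defect for $(\bB^n,\mu^n)$ by a term that tends to zero in probability. This follows from \eqref{eq:lip} and
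\begin{equation}\label{eq:changeB}
\E\sup_t\Big|\int_0^tdZ^n\otimes(B^n-B)\Big|\le C\,(B^n-B)^*_T\,(1+\E H^n_{0,T}).
\end{equation}
By \eqref{eq:defect}, the latter defect and the defect of $Y^n$ are of order $|\pi|^{3\beta-1}$ in probability, uniformly in $n$. Also, $X^n-Y^n$ has a $\beta$-H\"older norm bounded in probability, by \eqref{eq:IQ}. Lemma \ref{lem:path}(ii), with $n\to\infty$ and then $|\pi|\to0$, shows that $X^n-Y^n\to0$ uniformly in probability.

The fields $(\bar b^n,\Sigma^n)$ are equi-Lipschitz, so they converge locally uniformly in $x$. By tightness and dominated convergence, $\rho_T(Z^n)\to0$ in probability. The claim gives $Y^n\to X$, and therefore $X^n\to X$.
\end{proof}

To apply the proposition to a relaxed control $\Lambda$, we take
\begin{equation}\label{eq:sqrt}
\bar b(t,x)=\int b(t,x,\mu_t,u)\Lambda_t(du),\qquad \Sigma(t,x)=\Big(\int\sigma\sigma^\top(t,x,\mu_t,u)\Lambda_t(du)\Big)^{1/2}.
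\end{equation}
Note that $\Sigma=|S|=(S^*S)^{1/2}$ for the operator $S:\R^d\to L^2(\Lambda_t;\R^l)$ given by $Se=\sigma(t,x,\mu_t,\cdot)^\top e$. \citet{AY} proved that $\||S|-|\bar S|\|_{\rm HS}\le\sqrt2\|S-\bar S\|_{\rm HS}$ for operators on a Hilbert space, which we take to be $\R^d\oplus L^2(\Lambda_t;\R^l)$. Hence $\Sigma$ is $\sqrt2L$-Lipschitz in $x$ and continuous in $\mu_t$, even where it degenerates. So the fields \eqref{eq:sqrt} are regular, with
\[
k_t=1+\sup_sm_p(\mu_s)+\int|u|\,\Lambda_t(du).
\]
In particular, every constant control gives an element of $R(\bB,\mu)$. Moreover, Lemma \ref{lem:moment} shows that each $\mP\in R(\bB,\mu)$ satisfies
\begin{equation}\label{eq:mom}
\|X_T^*\|_q+\Big(\E\int_0^Th_t^q\,dt\Big)^{1/q}\le C\big(1+w(0,T)+\sup_sm_p(\mu_s)+\cE(\mP)\big).
\end{equation}
Thus $J(\mu,\mP)$ is finite and $M$ is a martingale in $L^{2q}$.

\section{Existence of Pathwise MFE}\label{sec:existence}

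We first bound equilibria in terms of $\|\bB\|_\alpha$ alone. Steps 2 and 3 show that admissibility and optimality survive limits in $\bB$. Step 4 supplies the approximating equilibria.

\subsection{Step-1: a priori estimates for equilibria}

\begin{proposition}\label{prop:apriori}
Every $(\mP,\mu)\in\MFE(\bB)$ satisfies
\[
\cE(\mP)+\sup_t\|X_t\|_q\le C,\qquad \cW_p(\mu_s,\mu_t)\le C(t-s)^{\beta(1-1/q)}.
\]
Moreover $\mu$ has the clock $C\ell$, where
\begin{equation}\label{eq:ell}
\ell(s,t)=\int_s^t(1+\|h_r\|_q)\,dr\le C(t-s)^{1-1/q}.
\end{equation}
\end{proposition}

The following lemma expresses the regularity of $(v,v')$ through a process that generates the flow.

\begin{lemma}\label{lem:flow}
Let $Z=A+M$ have rate $h$, and let $X$ be continuous and adapted, with $X_T^*,H_{0,T}\in L^q$. If $\mu_t=\cL(X_t)$ for all $t$, then
\begin{align*}
|\delta v_{s,t}|_2+|\delta v'_{s,t}|_1&\le C\big(t-s+\|\delta X_{s,t}\|_q\big),\\
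|\delta v_{s,t}-v_s'\delta B_{s,t}|_1&\le C\big((t-s)^{2\beta}+\|\delta X_{s,t}\|_q^2+\E H_{s,t}+\E|Q_{s,t}|\big).
\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:lip}. By item 4 of Assumption \ref{ass:main},
\[
\big|\delta v_{s,t}-\E[\partial_\mu\sigma^0(s,\cdot,\mu_s)(X_s)\,\delta X]\big|_1\le C\big(t-s+\|\delta X\|_q^2+\E\,\psi(|\delta X|)\big),\qquad\psi(r)=r\wedge r^2 .
\]
Insert $\delta X=\delta A+\delta M+v_s(X_s)\delta B+Q$. In the expectation on the left, $\delta M$ contributes zero and $v_s(X_s)\delta B$ contributes $v_s'\delta B$. The other two terms contribute at most $C(\E H+\E|Q|)$. On the right we use $\psi(r_1+\dots+r_4)\le16\sum_i\psi(r_i)$ to get
\[
\E\,\psi(|\delta X|)\le C\big(\E|\delta A|+\E|\delta M|^2+|\delta B|^2+\E|Q|\big).
\]
Since $\E|\delta A|+\E|\delta M|^2\le\E H$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
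By \eqref{eq:mom}, $\ell$ is a finite clock. By Minkowski's inequality, $\|H_{s,t}\|_q\le\ell(s,t)$. Let $w$ be any clock for $\mu$, and consider $s<t$ with $\ell(s,t)\le1$ and $w(s,t)\le N$. From \eqref{eq:am} and $1-\beta<2\beta$ we get
\[
\|\fa^\theta+\fm^\theta\|_q\le C\ell^\beta\qquad\text{for }\theta\in\{\beta,1-\beta\}.
\]
Hence \eqref{eq:IQ} gives
\begin{equation}\label{eq:local}
\|\delta X_{s,t}\|_q\le C_N\ell^\beta,\qquad\E|Q_{s,t}|\le C_N\ell^\beta(\ell^\beta+w^\beta),
\end{equation}
where $C_N$ depends on $w$ only through $N$.

\emph{Halving the clock.} Since $v$, $v'$ and $B$ are bounded, there is a constant $N_0\ge1$ such that \eqref{eq:controlled} holds for all $s<t$ with $N_0$ in place of $w(s,t)$. We claim that for a large constant $C_*\ge N_0$, independent of $w$,
\[
\tilde w=\tfrac12w+C_*\ell
\]
is again a clock for $\mu$. If $\tilde w(s,t)\ge N_0$, there is nothing to check. Otherwise $w\le2N_0$ and $\ell\le1$. Lemma \ref{lem:flow} and \eqref{eq:local} then give a constant $C_1$, independent of $w$ and $C_*$, such that
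\begin{align*}
|\delta v|_2+|\delta v'|_1&\le C_1\ell^\beta\le C_1C_*^{-\beta}\tilde w^\beta,\\
|\delta v-v'\delta B|_1&\le C_1\ell^\beta(\ell^\beta+w^\beta)\le3C_1C_*^{-\beta}\tilde w^{2\beta}.
\end{align*}
The claim holds once $C_*^\beta\ge3C_1$. By iteration, $2^{-n}w+2C_*\ell$ is a clock for $\mu$ for every $n$. Therefore so is $2C_*\ell$.

\emph{Moments.} Use \eqref{eq:local} with this clock, after cutting $[s,t]$ into intervals on which $\ell\le1$. This gives
\begin{equation}\label{eq:incr}
\|\delta X_{s,t}\|_q\le C(\ell^\beta+\ell)\qquad\text{for all }s<t .
\end{equation}
Since $m_p(\mu_r)\le\|X_r\|_q$, it follows that
\[
\|h_r\|_q\le C\Big(1+\ell(0,r)+\Big\|\int|u|\Lambda_r(du)\Big\|_q\Big).
\]
Write $\cE=\cE(\mP)$. Gronwall's lemma and H\"older's inequality give
\begin{equation}\label{eq:linear}
\sup_t\|X_t\|_q\le C(1+\cE),\qquad\ell(s,t)\le C(1+\cE)(t-s)^{1-1/q}.
\end{equation}

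\emph{Coercivity.} Let $\mP^0\in R(\bB,\mu)$ correspond to a fixed constant control. By \eqref{eq:mom} with $w=2C_*\ell$, and by \eqref{eq:linear}, its state is bounded in $L^q$ by $C(1+\cE)$. Hence
\[
L^{-1}\cE^q-C(1+\cE)^p\le J(\mu,\mP)\le J(\mu,\mP^0)\le C(1+\cE)^p .
\]
As $p<q$, we get $\cE\le C$. The remaining bounds follow from \eqref{eq:incr} and \eqref{eq:linear}.
\end{proof}

\subsection{Step-2: compactness of admissible controls}

In this step and the next we assume that
\begin{equation}\label{eq:setting}
\begin{gathered}
\bB^n\rightharpoonup\bB,\qquad\mu^n\to\mu,\qquad\mu\text{ is $\bB$-controlled},\\
\mu^n\text{ is $\bB^n$-controlled with clock }w^n,\qquad\sup_nw^n(0,T)<\infty .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:compact}
If $\mP^n\in R(\bB^n,\mu^n)$ and $\sup_n\cE(\mP^n)<\infty$, then $(\mP^n)$ is tight. If moreover $\mP^n\to\mP$, then $\mP\in R(\bB,\mu)$ and $J(\mu,\mP)\le\liminf_nJ(\mu^n,\mP^n)$.
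\end{proposition}

\begin{proof}
Tightness follows from Lemma \ref{lem:moment} and the compactness of moment balls in $\cQ$. Suppose $\mP^n\to\mP$. Condition 1 of Definition \ref{def:control} holds by Fatou's lemma. The inequality for $J$ follows from \eqref{eq:stable} applied to $f+V\ge0$, because $(X_T^*)^p$ is uniformly integrable by \eqref{eq:mom}.

\emph{Condition 2.} By \eqref{eq:stable}, both $M_t$ and $M_t\otimes M_t-\int_0^t\int\sigma\sigma^\top d\Lambda$ are continuous functions of $(X,Z,\Lambda,\mu)$. For $\mu^n$ they are $\mP^n$-martingales, bounded in $L^q$ uniformly in $n$ by \eqref{eq:mom}. Testing against bounded continuous $\F_s$-measurable functions, we see that for $\mu$ they are $\mP$-martingales.

\emph{Condition 3.} Let $N^n=\int dZ\otimes B^n$ under $\mP^n$ and $N=\int dZ\otimes B$ under $\mP$. For a Lipschitz path $\tilde B$, the integral $\int dZ\otimes\tilde B$ is a continuous function of $Z$, by integration by parts. As in \eqref{eq:changeB}, it approximates $N^n$ and $N$ in $L^1$, uniformly for large $n$, when $\tilde B$ is uniformly close to $B$. Hence $(X,Z,N^n)$ under $\mP^n$ converges in law to $(X,Z,N)$ under $\mP$.

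The functional $\mathcal D_j=\sup_{|\pi|\le1/j}D_\pi(X)$ is a supremum of continuous functions of $(X,Z,N,\bB,\mu)$, so it is lower semicontinuous. By \eqref{eq:defect},
\[
\mP(\mathcal D_j>\eps)\le\sup_n\mP^n\big(Cj^{1-3\beta}(1+\omega^n(0,T))>\eps\big).
\]
The right-hand side tends to zero as $j\to\infty$, by Lemma \ref{lem:moment}. Since $\mathcal D_j$ decreases in $j$, it tends to zero almost surely.
\end{proof}

\subsection{Step-3: approximation of competitors}

\begin{lemma}\label{lem:competitor}
Under \eqref{eq:setting}, for each $\mP\in R(\bB,\mu)$ there are $\mP^n\in R(\bB^n,\mu^n)$ with $J(\mu^n,\mP^n)\to J(\mu,\mP)$.
\end{lemma}

\begin{proof}
Define $(\bar b,\Sigma)$ by \eqref{eq:sqrt}. On an extension of $(\Omega,\mP)$ there is a $d$-dimensional Brownian motion $W$ with $M=\int\Sigma(t,X_t)dW_t$ \citep[Section 3.4]{KS}. So $X$ is the solution in Proposition \ref{prop:wp}(i). Keep $(X_0,\Lambda,W)$, and let $X^n$ be the solution for $\bB^n$, $\mu^n$ and the fields \eqref{eq:sqrt} built from $\mu^n$. The law $\mP^n$ of $(X^n,Z^n,\Lambda)$ belongs to $R(\bB^n,\mu^n)$.

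By Proposition \ref{prop:wp}(ii), $X^n\to X$ in probability and $((X^n)^*_T)^p$ is uniformly integrable. The costs converge, because $|f|\le V+L|u|^q$ and $\Lambda$ does not depend on $n$.
\end{proof}

\subsection{Step-4: existence and stability}

Call a rough path \emph{Lipschitz} if there are Lipschitz paths $B$ and $S$ with
\[
\mB^{ji}_{s,t}=\int_s^t\delta B^j_{s,r}\,dB^i_r+\delta S^{ji}_{s,t}.
\]
In that case $\mB_{s,t}=\delta S_{s,t}+O((t-s)^2)$, and \eqref{eq:Pi} becomes $\Pi^i_{s,t}=\int_s^t\delta Z_{s,r}\dot B^i_r\,dr=o(t-s)$, uniformly in $s$. Therefore a continuous path solves \eqref{eq:rde} if and only if
\begin{equation}\label{eq:classical}
X_t=X_0+Z_t+\int_0^t\big(v_{i,r}(X_r)\dot B^i_r+F_{ji,r}(X_r)\dot S^{ji}_r\big)\,dr .
\end{equation}

\begin{lemma}\label{lem:approx}
For every rough path $\bB$ there are Lipschitz rough paths $\bB^n\rightharpoonup\bB$.
\end{lemma}

\begin{proof}
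On each cell $[s,t]$ of the uniform partition of mesh $T/n$, let $B^n$ and $S^n$ be affine, with increments $\delta B_{s,t}$ and $\mB_{s,t}-\frac12\delta B_{s,t}\otimes\delta B_{s,t}$. By Chen's relation, $\bB^n$ and $\bB$ agree at all pairs of partition points. For $s'<t'$ in one cell we have $|\delta B^n_{s',t'}|\le C(t'-s')^\alpha$ and $|\mB^n_{s',t'}|\le C(t'-s')^{2\alpha}$, because $2\alpha\le1$. Splitting a general interval into at most three pieces gives $\|\bB^n\|_\alpha\le C$. Uniform convergence follows from equicontinuity.
\end{proof}

\begin{lemma}\label{lem:lacker}
If $\bB$ is Lipschitz, then $\MFE(\bB)\ne\varnothing$.
\end{lemma}

\begin{proof}
We use Theorem 3.6 of \citet{Lacker}. It states that, when $\sigma^0=0$ and items 1--3 of Assumption \ref{ass:main} hold with $\lambda\in\cP_q$, there is a relaxed solution of the MFG. This is a law of $(X,\Lambda)$ that solves the controlled martingale problem for its own flow $\mu$, and is optimal among all solutions of that problem with $\E\int|u|^pd\Lambda<\infty$.

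We apply it with the drift $b+v_i\dot B^i+F_{ji}\dot S^{ji}$. The added terms are functions of $(t,x,\mu_t)$ that are bounded and Lipschitz in $(x,\mu_t)$. The solution has finite cost, so $\E\int|u|^qd\Lambda<\infty$, and the classical moment estimate gives $X_T^*,H_{0,T}\in L^q$. Define $Z$ by \eqref{eq:classical}.

Now $|\delta I_{s,t}|+|Q_{s,t}|=O(t-s)$ and $\|\delta X_{s,t}\|_q=O(\ell(s,t)^{1/2})$. By Lemma \ref{lem:flow}, some multiple of $\ell$ is a clock for $\mu$. Thus the law of $(X,Z,\Lambda)$ lies in $R(\bB,\mu)$. By \eqref{eq:classical}, every element of $R(\bB,\mu)$ is a competitor in the classical problem, so this law is optimal.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold.
\begin{enumerate}
\item[(i)] For every $\alpha$-H\"older rough path $\bB$ there exists a pathwise MFE.
\item[(ii)] If $\bB^n\rightharpoonup\bB$ and $(\mP^n,\mu^n)\in\MFE(\bB^n)$, then a subsequence converges in $\cP(\Omega)\times C([0,T];\cP_p)$ to an element of $\MFE(\bB)$, and the costs converge along it. In particular, $\MFE(\bB)$ is compact.
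\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from part (ii) and Lemmas \ref{lem:approx} and \ref{lem:lacker}.

For (ii), Proposition \ref{prop:apriori} holds with one constant for all $n$. The flows $\mu^n$ are equicontinuous and have bounded $q$-th moments, and the clocks $w^n=C\ell^n$ are equicontinuous. Along a subsequence, $\mu^n\to\mu$ and $w^n\to w$ uniformly. By \eqref{eq:lip}, the inequalities \eqref{eq:controlled} pass to the limit, so \eqref{eq:setting} holds. Proposition \ref{prop:compact} gives a further subsequence with $\mP^n\to\mP\in R(\bB,\mu)$. Clearly $\cL^\mP(X_t)=\mu_t$.

Let $\mP'\in R(\bB,\mu)$, and let $\mP'^{\,n}$ be given by Lemma \ref{lem:competitor}. Then
\[
J(\mu,\mP)\le\liminf_nJ(\mu^n,\mP^n)\le\limsup_nJ(\mu^n,\mP^n)\le\lim_nJ(\mu^n,\mP'^{\,n})=J(\mu,\mP').
\]
So $\mP$ is optimal. Taking $\mP'=\mP$ shows that the costs converge.
\end{proof}

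\begin{remark}
Part (ii) contains a Wong--Zakai statement: equilibria of classical games with smoothed noise accumulate only at pathwise equilibria for the limiting rough path. It also shows that the equilibrium flow is continuous in $\bB$ wherever it is unique.
\end{remark}

\section{Markovian Equilibria}\label{sec:markov}

The next result is the rough counterpart of Theorem 3.7 of \citet{Lacker}. Concatenation along randomly shifted partitions is an idea of \citet{BS}.

\begin{proposition}\label{prop:mimic}
Let $\mu$ be $\bB$-controlled and let $\mP\in R(\bB,\mu)$. There are $\hat\mP\in R(\bB,\mu)$ and a Borel kernel $\hat\Lambda$ such that $\Lambda_t=\hat\Lambda(t,X_t)$, $dt\otimes\hat\mP$-a.e. Moreover, each $X_t$ has the same law under $\hat\mP$ as under $\mP$, and $J(\mu,\hat\mP)=J(\mu,\mP)$.
\end{proposition}

\begin{proof}
Let $\nu_t=\cL^\mP(X_t)$, and define $\hat\Lambda$ by the disintegration
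\begin{equation}\label{eq:disint}
dt\,\E^\mP[\delta_{X_t}(dx)\Lambda_t(du)]=dt\,\nu_t(dx)\,\hat\Lambda(t,x;du).
\end{equation}
Choose continuous functions $\phi_j:U\to[0,1]$, $j\ge1$, that separate probability measures. Consider the bounded $\ell^2$-valued process
\[
\zeta_t=\Big(2^{-j}\int\phi_j\,d\big(\Lambda_t-\hat\Lambda(t,X_t)\big)\Big)_{j\ge1}.
\]
By \eqref{eq:disint}, $\E^\mP[\zeta_t\,|\,X_t]=0$ for almost every $t$.

\emph{Concatenation.} For a partition $\pi=\{t_i\}$, let $\Theta_i=(X_t,Z_t-Z_{t_i},\Lambda_t)_{t\in[t_i,t_{i+1}]}$. Define $\mP^\pi$ as follows: $X_0$ has law $\lambda$, $Z_0=0$, and given $\F_{t_i}$ the segment $\Theta_i$ is drawn from its $\mP$-conditional law given $X_{t_i}$. By induction, each $\Theta_i$ has the same law under $\mP^\pi$ as under $\mP$. In particular, the marginals $\nu_t$ and the quantity $\cE$ are unchanged.

We check that $\mP^\pi\in R(\bB,\mu)$. On $[t_i,t_{i+1}]$, the processes $\delta M_{t_i,t}$ and $\delta M_{t_i,t}^{\otimes2}-\int_{t_i}^t\int\sigma\sigma^\top d\Lambda$ are martingales for the filtration of $\Theta_i$. Under $\mP^\pi$ the segment $\Theta_i$ is conditionally independent of $\F_{t_i}$ given $X_{t_i}$, so they are also $(\F_t)$-martingales. This gives condition 2.

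By \eqref{eq:Pi}, the restriction of $\nat$ to $[t_i,t_{i+1}]$ is a function of $\Theta_i$. Hence $X$ solves \eqref{eq:rde} on each cell of $\pi$. It then solves \eqref{eq:rde} on $[0,T]$, because $\nat$ is continuous and vanishes on the diagonal. This gives condition 3.

\emph{Choice of the partitions.} Let $\pi$ consist of $0$, $T$ and the points of $\theta+\eta\mathbb Z$ in $(0,T)$. Put
\[
e(\pi)=\sum_{i\ge1}\int_{t_i}^{t_{i+1}}\E^\mP|\zeta_s-\zeta_{t_i}|\,ds .
\]
The average of $e(\pi)$ over $\theta\in(0,\eta)$ is at most
\[
\frac1\eta\int_0^\eta\int_0^{T-r}\E^\mP|\zeta_{s+r}-\zeta_s|\,ds\,dr .
\]
This tends to zero with $\eta$, since translations are continuous in $L^1$. We can therefore choose partitions $\pi_n$ with $|\pi_n|+e(\pi_n)\to0$, such that $\E^\mP[\zeta_{t_i}|X_{t_i}]=0$ at all their interior points.

Let $\Delta_i=\int_{t_i}^{t_{i+1}}\zeta_s\,ds$. Then $\E^{\mP^{\pi_n}}[\Delta_i|\F_{t_i}]=\E^\mP[\Delta_i|X_{t_i}]$, and the $L^1$-norms of these variables for $i\ge1$ sum to at most $e(\pi_n)$. The centred $\Delta_i$ are martingale differences of size $O(t_{i+1}-t_i)$. Therefore, for every $t$,
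\begin{equation}\label{eq:zeta}
\E^{\mP^{\pi_n}}\Big|\int_0^t\zeta_s\,ds\Big|\le C|\pi_n|^{1/2}+e(\pi_n)\longrightarrow0 .
\end{equation}

\emph{Passage to the limit.} By Proposition \ref{prop:compact}, a subsequence of $\mP^{\pi_n}$ converges to some $\hat\mP\in R(\bB,\mu)$, again with marginals $\nu_t$. Approximate $(s,x)\mapsto\int\phi_j\,d\hat\Lambda(s,x)$ in $L^1(ds\,\nu_s(dx))$ by bounded continuous functions. The error is the same under $\hat\mP$ and under every $\mP^{\pi_n}$, so \eqref{eq:zeta} passes to the limit in each coordinate. Thus $\zeta=0$, $dt\otimes\hat\mP$-a.e., which means that $\Lambda_t=\hat\Lambda(t,X_t)$. The measure \eqref{eq:disint} and the terminal law are now the same for $\hat\mP$ and $\mP$, and so are the costs.
\end{proof}

\begin{assumption}\label{ass:convex}
For each $(t,x,\nu)$, the following set is convex:
\[
K(t,x,\nu)=\big\{\big(b(t,x,\nu,u),\sigma\sigma^\top(t,x,\nu,u),z\big):u\in U,\ z\ge f(t,x,\nu,u)\big\}.
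\]
\end{assumption}

\begin{theorem}\label{thm:markov}
Under Assumption \ref{ass:main}, the flow of every pathwise MFE is the flow of a Markovian pathwise MFE. In particular, a Markovian pathwise MFE exists. If Assumption \ref{ass:convex} also holds, it can be taken strict Markovian.
\end{theorem}

\begin{proof}
The first two assertions follow from Proposition \ref{prop:mimic} and Theorem \ref{thm:main}.

The set $K$ is closed, since $f$ is coercive. Under Assumption \ref{ass:convex}, the $\hat\Lambda(t,x)$-average of $(b,\sigma\sigma^\top,f)$ therefore lies in $K(t,x,\mu_t)$, for $dt\,\mu_t(dx)$-a.e.\ $(t,x)$. Measurable selection \citep[Theorem A.9]{HL} gives a Borel function $\hat u(t,x)$ at which $b$ and $\sigma\sigma^\top$ equal their averages and $f$ does not exceed its average. Under $\hat\mP$, replace $\Lambda_t$ by $\delta_{\hat u(t,X_t)}$ and keep $(X,Z)$. Conditions 2 and 3 of Definition \ref{def:control} are unaffected, and the cost does not increase. Coercivity then gives condition 1.
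\end{proof}

\section{Sharpness of the Regularity Assumption}\label{sec:sharp}

For $\gamma<1/\alpha$, rough differential equations can have several solutions \citep{Davie}. This alone does not rule out an equilibrium, since the agent may choose among them. The obstruction we exploit is that a favourable solution disappears under an arbitrarily small push from the population. The spiral and its second level below are adapted from Davie's examples; the game is built around them.

\begin{theorem}\label{thm:sharp}
Let $\alpha\in(1/3,1/2)$ and $2<\gamma<1/\alpha$. There are a horizon $T$, an $\alpha$-H\"older rough path $\bB$ over $\R^2$ with bracket $[\bB]_t=tI_2$, and a game with the following properties:
\begin{itemize}
\item $d=3$, $U=[0,1]$, $\lambda=\delta_0$, $\sigma=0$ and $f=0$;
\item $b$ and $g$ are bounded and Lipschitz, and $\sigma^0\in C_b^\gamma$ does not depend on $(t,\mu)$;
\item there is no pathwise MFE.
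\end{itemize}
\end{theorem}

\begin{proof}
\emph{The rough path.} Choose $a>1$ and $\rho$ with $a\gamma<\rho<a/\alpha-1$. Then
\[
\alpha':=\frac a{\rho+1}\in(\alpha,\tfrac12),\qquad \eta_0:=a(\gamma+1)-\rho\in(0,a).
\]
Let $B=0$ on $[0,1]$, and for $\tau>0$ let
\[
B^1_{1+\tau}=\tau^a\sin\tau^{-\rho},\qquad B^2_{1+\tau}=\tau^a(2+\cos\tau^{-\rho}).
\]
The horizon $T\in(1,2]$ is fixed below. Put
\[
\mB^{21}_{s,t}=-B_s^2\,\delta B^1_{s,t},\qquad\mB^{12}_{s,t}=B^2_t\,\delta B^1_{s,t},\qquad\mB^{ii}_{s,t}=\tfrac12(\delta B^i_{s,t})^2-\tfrac12(t-s)\quad(i=1,2).
\]
Chen's relation is immediate, and the bracket is $tI_2$.

Let $s=1+\tau<t$. If $t-s\le\tau^{\rho+1}$, we use $|\delta B_{s,t}|\le C\tau^{a-\rho-1}(t-s)$. Otherwise we use $|B_s|+|B_t|\le C(t-s)^{\alpha'}$. In both cases
\[
|\delta B_{s,t}|\le C(t-s)^{\alpha'},\qquad|B_s||\delta B_{s,t}|\le C(t-s)^{2\alpha'}.
\]
So $\bB$ is $\alpha'$-H\"older. It is Lipschitz on $[0,1]$ and on each $[1+\eps,T]$, with $\dot S^{21}=-B^2\dot B^1$ and $\dot S^{11}=-\frac12$.

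For $t\ge1$ define the absolutely convergent integral
\[
G(t)=(1-\gamma)\int_1^t(B^2_r)^\gamma\dot B^1_r\,dr .
\]
With $\theta=\tau^{-\rho}$,
\[
\dot G(1+\tau)=(\gamma-1)\rho\,\tau^{\eta_0-1}(2+\cos\theta)^\gamma\cos\theta+O(\tau^{\eta_0+\rho-1}).
\]
The periodic function $(2+\cos\theta)^\gamma\cos\theta$ has positive mean. Integrating its mean-zero part by parts, we get $G(1+\tau)=c_0\tau^{\eta_0}+O(\tau^{\eta_0+\rho})$ with $c_0>0$. Since $\eta_0<a$, we can fix $T$ so close to $1$ that
\begin{equation}\label{eq:G}
0<B^2_t\le G(t)\le1\qquad\text{for }t\in(1,T].
\end{equation}

\emph{The game.} Let $\psi$ be smooth, with $\psi=0$ on $(-\infty,\frac12]$ and $\psi=1$ on $[1,\infty)$. Consider the function equal to $y^\gamma\psi(x/y)$ for $y>0$ and to $0$ for $y\le0$. It is homogeneous of degree $\gamma$ and of class $C^\gamma$ near the unit circle, so it is locally $C^\gamma$ on $\R^2$. Let $\varphi\in C_b^\gamma(\R^2)$ agree with it on $[-3,3]^2$.

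Write the state as $(x,y,z)$, and let $\vartheta(z)=\min(z^+,2)$. The dynamics and the terminal cost are
\begin{gather*}
dx=(1-t)^+\Big(\int\vartheta(z')\,d\mu_t\Big)dt+\varphi(x,y)\,d\bB^1,\qquad dy=d\bB^2,\qquad dz=u\,dt,\\
g(x,y,z,\nu)=|x|\wedge1+\vartheta(z)\Big(\int|x'|\wedge1\,d\nu-\frac{G(T)}2\Big),
\end{gather*}
where $(x',y',z')$ is the variable of integration.

Given $\mu$, set
\[
\eta=\int_0^1(1-t)\int\vartheta(z')\,d\mu_t\,dt\in[0,1].
\]
By \eqref{eq:classical} and continuity, every solution has $y=B^2$ and $x_1=\eta$, and satisfies
\[
\dot x=(\varphi-y\,\partial_y\varphi)\dot B^1-\tfrac12\varphi\,\partial_x\varphi\qquad\text{on }(1,T].
\]
In the region $0<y<x<3$ this reads $\dot x=\dot G$. If $\eta>0$, the solution is in this region just after time $1$. By \eqref{eq:G} it stays there, so $x=\eta+G$ on $[1,T]$. If $\eta=0$, then $x\equiv0$ is a solution, because $\varphi$ and $\nabla\varphi$ vanish along $(0,B^2)$. In either case, the $z$-component can be changed freely without affecting $(x,y)$.

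\emph{There is no equilibrium.} Suppose $(\mP,\mu)$ is one. If $\eta>0$, then $x_T\wedge1\ge G(T)$, so the coefficient of $\vartheta(z)$ in $g(\cdot,\mu_T)$ is positive. Optimality forces $z\equiv0$. Consistency then gives $\eta=0$, a contradiction.

If $\eta=0$, the agent can replace $x$ by $0$, so optimality forces $x_T=0$ almost surely. The coefficient of $\vartheta(z)$ is then $-G(T)/2<0$, and optimality forces $z_t=t$. Consistency gives $\eta=1/6$, again a contradiction.
\end{proof}

\begin{remark}
The admissible sets in the example are not empty. For $\eta>0$, the path $x=\eta+G$ does solve the equation across $t=1$, because $|\nat_{s,t}|\le C\int_s^t(r-1)^{\eta_0-1}dr$ for $1\le s<t$.
\end{remark}

\begin{remark}
The example satisfies Assumption 1 of \citet{BHYY}. Its driving path lies in their space of rough paths: apart from the bracket it is weakly geometric and $\alpha'$-H\"older, hence an $\alpha$-H\"older limit of smooth paths \citep[Chapter 8]{FV}.

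The argument also applies to their admissible controls. By their Proposition 3.3, these solve the RSDE, and hence \eqref{eq:classical} on intervals where $\bB$ is Lipschitz. The competitors we used are admissible in their sense as well. Indeed, changing $z$ does not alter $\sigma^0(X)$; and when $x\equiv0$, the process $\sigma^0(X)$ is constant and $X-(0,B^2,0)$ is Lipschitz.
\end{remark}

\appendix

\section{Euler estimates with an additive driver}\label{app:euler}

We prove Lemma \ref{lem:path} by the discrete method of \citet{Davie}. In the first two lemmas all times belong to a partition $\pi$. Drivers and control functions need only be defined on $\pi$. An \emph{Euler path} is a path on $\pi$ for which $\nat$ vanishes on the cells.

We use the discrete sewing bound. Let $\varpi$ be superadditive and $\theta>1$. If $A$ vanishes on the cells and $|\delta A_{s',r,t'}|\le\varpi(s',t')^\theta$ for all $s\le s'<r<t'\le t$, then
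\begin{equation}\label{eq:sew}
|A_{s,t}|\le C_\theta\,\varpi(s,t)^\theta .
\end{equation}
Indeed, among $n\ge2$ intervals covering $[s,t]$, some two adjacent ones have a union of mass at most $2\varpi(s,t)/(n-1)$. One merges them and repeats.

The Chen relations for $\mB$ and $\Pi$ give
\begin{equation}\label{eq:deltaR}
\delta\nat_{s,r,t}=G_{s,r}\,\delta B_{r,t}+\delta(F(X))_{s,r}\,\mB_{r,t}+\delta(Dv(X))_{s,r}\,\Pi_{r,t},
\end{equation}
where $G_{s,r}=\delta(v(X))_{s,r}-F_s(X_s)\delta B_{s,r}-Dv_s(X_s)\delta Z_{s,r}$. Equivalently,
\begin{equation}\label{eq:Gdec}
\begin{split}
G_{s,r}={}&(\delta v_{s,r}-v_s'\delta B_{s,r})(X_r)+\big(v_s'(X_r)-v_s'(X_s)\big)\delta B_{s,r}\\
&+\int_0^1\big(Dv_s(X_s+\theta\delta X_{s,r})-Dv_s(X_s)\big)d\theta\;\delta X_{s,r}+Dv_s(X_s)Q_{s,r}.
\end{split}
\end{equation}
Note also that $Q=F_s(X_s)\mB+Dv_s(X_s)\Pi+\nat$, and that $|\delta F|_1\le Cw^\beta$.

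\begin{lemma}\label{lem:euler1}
There is a constant $\eps_0\in(0,1]$ such that every Euler path satisfies, whenever $\omega(s,t)\le\eps_0$,
\[
|\nat_{s,t}|\le C(t-s)^\beta\omega^{2\beta},\qquad|Q_{s,t}|\le C(t-s)^\beta\omega^\beta,\qquad|\delta X_{s,t}|\le C\omega^\beta .
\]
\end{lemma}

\begin{proof}
For $\omega\le1$ we have $|\delta Z|\le2\omega^\beta$ and $|\Pi|\le2(t-s)^\beta\omega^\beta$. We prove $|\nat_{s,t}|\le N(t-s)^\beta\omega^{2\beta}$ by induction on the number of cells in $[s,t]$, for constants satisfying $N\eps_0^\beta\le1$. It is trivial for one cell.

Suppose it holds on the proper subintervals of $[s,t]$. Then the bounds on $Q$ and $\delta X$ hold on those subintervals, with constants independent of $N$. By \eqref{eq:controlled} and \eqref{eq:Gdec}, on each of them
\[
|G|\le C\omega^{2\beta},\qquad|\delta(F(X))|+|\delta(Dv(X))|\le C\omega^\beta .
\]
So \eqref{eq:deltaR} gives $|\delta\nat_{s',r,t'}|\le C(t'-s')^\beta\omega(s',t')^{2\beta}$ within $[s,t]$. The function $(t-s)^{1/3}\omega^{2/3}$ is superadditive and $3\beta>1$. Thus \eqref{eq:sew} yields $|\nat_{s,t}|\le C_1(t-s)^\beta\omega^{2\beta}$, with $C_1$ independent of $N$. Take $N=C_1$, and then choose $\eps_0$.
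\end{proof}

\begin{lemma}\label{lem:euler2}
Let $X,\bar X$ be Euler paths on a partition of $[0,t_*]$, with $X_0=\bar X_0$. Suppose that both drivers are dominated by $(\fa,\fm)$, and that
\[
|\delta(Z-\bar Z)_{s,t}|+(t-s)^{-\beta}|(\Pi-\bar\Pi)_{s,t}|\le\eps\,\omega(s,t)^\beta .
\]
Then $\max_\pi|X-\bar X|\le Ce^{C\omega(0,t_*)}\eps$.
\end{lemma}

\begin{proof}
Let $\kappa=\gamma-2$, $Y=X-\bar X$ and $y_s=|Y_s|+\eps$. Write $\Delta$ for the difference between a quantity computed for $X$ and for $\bar X$. For $\phi\in C_b^{1+\kappa}$, the mean value formula gives
\begin{equation}\label{eq:four}
\big|\Delta[\phi(X_s+\theta\delta X_{s,r})-\phi(X_s)]\big|\le C|\phi|_{1+\kappa}\big(|\delta Y_{s,r}|+|Y_s|(|\delta X_{s,r}|+|\delta\bar X_{s,r}|)^\kappa\big)
\end{equation}
for $\theta\in[0,1]$. We show by induction that
\[
|\Delta\nat_{s,t}|\le Ny_s\,\omega^{\gamma\beta}\qquad\text{whenever }\omega(s,t)\le\eps_1,
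\]
for constants satisfying $\eps_1\le\eps_0$ and $N\eps_1^{\kappa\beta}\le1$.

Suppose this holds on the proper subintervals $[s',r]$ of $[s,t]$. On these, with constants independent of $N$,
\begin{equation}\label{eq:Y}
|\Delta Q_{s',r}|\le Cy_{s'}\omega^{2\beta},\qquad|\delta Y_{s',r}|\le Cy_{s'}\omega^\beta .
\end{equation}
In particular $y_r\le Cy_s$ for $s\le r<t$. We now use \eqref{eq:controlled}, Lemma \ref{lem:euler1}, and \eqref{eq:four} for $\phi=v'_{s'},Dv_{s'},F_{s'}$. The differences of the first and last terms of \eqref{eq:Gdec} are at most $Cy_s\omega^{2\beta}$. Those of the two middle terms are at most $Cy_s\omega^{(1+\kappa)\beta}$. Likewise,
\[
|\Delta\delta(F(X))|+|\Delta\delta(Dv(X))|\le Cy_s\omega^{\kappa\beta}.
\]
Since $|\Delta\Pi|\le\eps\omega^{2\beta}$, identity \eqref{eq:deltaR} gives $|\delta\Delta\nat_{s',r,t'}|\le Cy_s\,\omega(s',t')^{\gamma\beta}$. As $\gamma\beta>1$, \eqref{eq:sew} closes the induction, and we fix $N$ and $\eps_1$ as before.

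By \eqref{eq:Y}, $y_t\le Cy_s$ whenever $\omega(s,t)\le\eps_1$. On a single cell of any size, the definition of an Euler path gives $y_t\le C(1+\omega(s,t))y_s$. Cut $[0,t_*]$ from left to right into pieces, each of which is either a maximal interval with $\omega\le\eps_1$ or a single cell with $\omega>\eps_1$. The union of two consecutive pieces has mass greater than $\eps_1$, so there are at most $C(1+\omega(0,t_*))$ pieces. Multiplying the bounds over the pieces proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Any path is an Euler path for a perturbed driver. Given $X$ and $\pi=\{t_i\}$, let $E_{t_j}=\sum_{i<j}\nat_{t_i,t_{i+1}}$, and set
\[
Z^\pi=Z+E,\qquad\Pi^\pi_{s,t}=\Pi_{s,t}+\sum_{s\le t_i<t}\delta E_{t_i,t_{i+1}}\otimes\delta B_{t_{i+1},t}.
\]
This is a driver on $\pi$, and $\Pi^\pi=\Pi$ on the cells, so $X$ is an Euler path for it. The perturbation is dominated by $(Ce,0)$, where $e(s,t)$ is the defect of $X$ on the cells contained in $[s,t]$.

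\emph{Proof of (ii).} Perturb both drivers in this way. Their difference is then dominated by $(\tilde\fa,\fm^\Delta)$, where $\tilde\fa=\fa^\Delta+C(e+\bar e)$. Add to $\fa$ the superadditive function
\[
C(e+\bar e)+\frac{\tilde\fa}{\tilde\fa(0,t)}+\frac{\fm^\Delta}{\fm^\Delta(0,t)},
\]
with $0/0=0$. This increases $\omega(0,t)$ by at most $CD+2$. Lemma \ref{lem:euler2} now applies with $\eps=\tilde\fa(0,t)+\fm^\Delta(0,t)^\beta$ and gives (ii).

\emph{Proof of (i).} Uniqueness follows from (ii). By Lemma \ref{lem:euler1}, the interpolated Euler paths on the dyadic partitions are equicontinuous. Every limit point satisfies $|\nat_{s,t}|\le C(t-s)^\beta\omega^{2\beta}$ when $\omega(s,t)<\eps_0$, together with the other two bounds of that lemma. By H\"older's inequality,
\begin{equation}\label{eq:sum}
\sum_{[s,t]\in\pi}(t-s)^\beta\big(\omega^{2\beta}+\omega\big)\le C|\pi|^{3\beta-1}(1+\omega(0,T)),
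\end{equation}
so every limit point is a solution. By uniqueness the whole sequence converges, which gives measurability. Uniqueness on each $[0,t]$ shows that the solution is non-anticipative.

It remains to treat $\omega(s,t)\ge\eps_0$. Cut $[s,t]$ into $n\le C(1+\omega)$ intervals of mass less than $\eps_0$. An interval of length $\tau$ contributes at most $C\tau^\beta$ to $\delta I$. By concavity, $|\delta I_{s,t}|\le Cn^{1-\beta}(t-s)^\beta$. This proves \eqref{eq:IQ}. The first bound in \eqref{eq:defect} follows from \eqref{eq:IQ} and $|\Pi|\le(t-s)^\beta(\fa+\fm^\beta)$, and the second follows from \eqref{eq:sum}.
\end{proof}

\section{Comparison with the bounded formulation}\label{app:compare}

The formulation of \citet{BHYY} differs from ours in two ways. By their Propositions 2.9 and 3.3, their admissible controls are laws of triples $(X,\Lambda,W)$ in which $X$ is an $L^{m,\infty}$-solution of \eqref{eq:state} in the sense of \citet[Definition 4.2]{FHL}. They also require $X_0$ to be independent of $(\Lambda,W)$, whereas we follow \citet{Lacker} and let the agent observe the initial state. Neither difference is an obstacle.

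\begin{proposition}
Let Assumption \ref{ass:main} hold. Suppose that $U$ is compact, that $b$ and $\sigma$ are bounded, and that $\sigma$ does not depend on $u$. Then there is a pathwise MFE for the admissible controls of \citet{BHYY}, with the flow represented by $(X,v(X))$.
\end{proposition}

\begin{proof}
\emph{The notions of solution agree.} Let $\mu$ have a clock $w(s,t)\le C(t-s)$, and let $X$ be the solution from Proposition \ref{prop:wp}(i) with $\Sigma=\sigma$. The rate $h$ is bounded. Applying Lemma \ref{lem:mart} to $1_A(M_\cdot-M_s)$ for $A\in\F_s$ gives $\E[\omega(s,t)^n|\F_s]\le C_n(t-s)^n$ for every $n\ge1$.

By \eqref{eq:IQ} and \eqref{eq:Gdec}, the increments of $X$, $v(X)$ and $F(X)$ have conditional $L^m$-norms $O((t-s)^\beta)$. The remainders
\[
\delta X-v(X)\delta B=\delta Z+Q,\qquad\delta(v(X))-F(X)\delta B=G+Dv(X)\delta Z
\]
have conditional means $O((t-s)^{2\beta})$. So $(X,v(X))$ and $(v(X),F(X))$ are stochastic controlled rough paths.

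The Davie remainder of \citet{FHL} is $\nat_{s,t}+Dv_s(X_s)\Pi_{s,t}$. By \eqref{eq:defect} and \eqref{eq:Pi}, its conditional $L^m$-norm is $o((t-s)^{1/2})$ and its conditional mean is $o(t-s)$. Thus $X$ is an $L^{m,\infty}$-solution. Theorem 4.6 of \citet{FHL} says that such a solution is unique when the It\^o coefficients are bounded and Lipschitz, $(v,v')$ and $(Dv,Dv')$ are controlled, and $\gamma$ exceeds the inverse H\"older exponent. These conditions hold with exponent $\beta$, by \eqref{eq:controlled}.

\emph{The independence constraint.} Append $W$ to the state, as a component with identity volatility, no drift and no rough term. Restrict $R(\bB,\mu)$ to laws under which $X_0$ is independent of $(\Lambda,W)$. This constraint holds for constant controls and is closed under weak convergence. It is also preserved in Lemma \ref{lem:competitor}, where we now use $W$ itself and the volatility $(\sigma,I_l)$. Hence Steps 1--3 and Theorem \ref{thm:main}(ii) hold for the restricted game. Its equilibria have a clock $C(t-s)$, by Proposition \ref{prop:apriori} and the boundedness of $h$. It remains to find an equilibrium when $\bB$ is Lipschitz.

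In that case \eqref{eq:classical} is a classical SDE with bounded coefficients, Lipschitz in $x$. Let $\mathsf Q$ range over the compact convex set of laws of $(\Lambda,W)$ under which $W$ is a Brownian motion for the joint filtration. The law $\mP^{\mu,\mathsf Q}$ of the solution is continuous in $(\mu,\mathsf Q)$ and affine in $\mathsf Q$. Its flow lies in a fixed compact convex set of the form
\[
\big\{\mu:\ \sup_tm_q(\mu_t)\le N,\ \ \cW_p(\mu_s,\mu_t)\le N|t-s|^{1/2}\big\}.
\]
The Kakutani--Fan--Glicksberg theorem gives a fixed point of
\[
(\mu,\mathsf Q)\mapsto\{\text{flow of }\mP^{\mu,\mathsf Q}\}\times\operatorname*{argmin}_{\mathsf Q'}J(\mu,\mP^{\mu,\mathsf Q'}).
\]
This flow is $\bB$-controlled by Lemma \ref{lem:flow}, so the fixed point is an equilibrium.
\end{proof}

\end{document}
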